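\documentclass[a4paper,11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage{enumitem}

\newcommand{\cs}{\operatorname{c}_{\ell}^{\pm}}
\DeclareMathOperator{\res}{res}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}{Problem}

\begin{document}

\title{On Signed Covers, Young Diagrams, and Delannoy Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Dam\'asdi, Felsner, Gir\~ao, Keszegh, Lewis, Nagy, and Ueckerdt determined
when a Young diagram has a cover by generalized rectangles with few
rectangles in every row and column. We extend their theorem to signed
covers, in which rectangles may leave the diagram and the excess is
cancelled by negative rectangles.
\begin{enumerate}
\item For every Young diagram we determine the local signed covering number
  up to an additive error of $1$. The central binomial coefficients are
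  replaced by central Delannoy numbers, and for $z$ steps the value is
  $\log_\lambda z+\frac12\log_\lambda\log z+O(1)$ with $\lambda=3+2\sqrt2$.
\item If positive and negative rectangles have separate row and column
  bounds, we determine the threshold for the number of steps up to a factor
  of $3$. We determine it exactly if at most two negative rectangles per row
  are allowed. Allowing none gives the original theorem.
\end{enumerate}
We also treat arbitrary Boolean combinations of rectangles. Here we obtain
the same leading term, and the exact threshold for contiguous rectangles.
\end{abstract}

\section{Introduction}

A \emph{biclique cover} of a graph is a family of complete bipartite
subgraphs that together contain all its edges. The \emph{local} covering
problem asks to minimize the largest number of bicliques at a vertex.
Representations by bicliques have been studied both with and without
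cancellation:
\begin{itemize}
\item In 1964 Hansel~\cite{Ha64} proved that in every biclique cover of
  $K_n$ some vertex lies in at least $\log_2 n$ bicliques.
\item In 1982 Fredman~\cite{Fre82}, working on data structures for partial
  sums, used subtraction to represent the triangular all-ones matrix of
  order $n$ with about $\log_{3+2\sqrt2}n$ terms per row and column.
\item Babai and Frankl~\cite{BF92} asked about \emph{odd covers}, in which
  bicliques are added modulo~$2$.
\end{itemize}
The local parameter was studied by Fishburn and Hammer~\cite{FH96} and is
part of the framework of Knauer and Ueckerdt~\cite{KU16}. Answering questions
of Kim \emph{et al.}~\cite{Kim18}, Dam\'asdi \emph{et al.}~\cite{Dam20}
determined it for all difference graphs, that is, for all Young diagrams. The
same problem, with the same asymptotic answer, appears in earlier work of
Javadi, Maleki, and Omoomi~\cite{JMO12}.

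The lower bound in~\cite{Dam20} depends on every rectangle lying inside the
diagram. In this paper we remove that hypothesis.
Section~\ref{sec:signed} deals with signed covers.
Theorem~\ref{thm:main} shows that the construction behind Fredman's bound is
within $1$ of the best signed cover for every diagram.
Theorem~\ref{thm:four} is a version with four parameters which contains the
main theorem of~\cite{Dam20}. In Section~\ref{sec:boolean} we allow arbitrary
Boolean combinations of rectangles and state what remains open.

Our contribution lies in the lower bounds. We know~\cite{Fre82} through later
accounts such as~\cite{LMW26}. It also contains logarithmic lower bounds, and
we claim no novelty for the construction or for the constant $3+2\sqrt2$.
Recent lower bounds for factorizations of the triangular
matrix~\cite{AK26,BH26,LMW26} concern the order of magnitude of certain norms
of the factors.

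\section{Signed covering numbers}
\label{sec:signed}

We write $[n]=\{1,\ldots,n\}$. A \emph{Young diagram} with $r$ rows and $c$
columns is a down-set $Y$ of the product order on $[r]\times[c]$ that contains
$(r,1)$ and $(1,c)$. Its number of \emph{steps} is its number of distinct row
lengths. The staircase $Y_z=\{(s,t)\in[z]\times[z]\mid s+t\le z+1\}$ has $z$
steps, and $Y_0=\emptyset$.

A \emph{rectangle} is any set $S\times T\subseteq[r]\times[c]$; it need not
be contained in $Y$. It \emph{uses} the rows in $S$ and the columns in $T$,
and it is \emph{actual} if $S$ and $T$ are intervals. Families of rectangles
may have repeated members, which we treat as distinct. A family is
\emph{$(i,j)$-local} if at most $i$ of its members use any one row and at most
$j$ use any one column.

Suppose that each member of a family $C$ is declared positive or negative.
For $X\subseteq C$ let $X^+$ and $X^-$ be the sets of positive and negative
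members of $X$, and let $\mu(X)=|X^+|-|X^-|$. The \emph{weight} of a cell is
$\mu(X)$, where $X$ is the set of rectangles containing it. We call $C$ a
\emph{signed cover} of $Y$ if the cells of $Y$ have positive weight and all
other cells have weight $0$. It is a \emph{signed partition} if in addition
the cells of $Y$ have weight $1$. Without negative rectangles these are the
usual covers and partitions, for which the following is known.

\begin{theorem}[Dam\'asdi \emph{et al.}~\cite{Dam20}]\label{thm:old}
Let $Y$ have $z$ steps. For $z<\binom{i+j}{i}$ it has an $(i,j)$-local
partition into actual rectangles, and for $z\ge\binom{i+j}{i}$ it has no
$(i,j)$-local cover.
\end{theorem}

Negative rectangles do help. The diagram $Y_6$ has no $(2,2)$-local cover,
but it has a $(2,2)$-local signed partition. Its positive rectangles are
\[
 [4]\times[4],\quad \{1\}\times\{5,6\},\quad \{2\}\times\{5\},\quad
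 \{5,6\}\times\{1\},\quad \{5\}\times\{2\},
\]
and its only negative rectangle is $\{4\}\times\{4\}$. The \emph{local signed
covering number} $\cs(Y)$ is the least $k$ such that $Y$ has a $(k,k)$-local
signed cover.

The \emph{Delannoy number} $D(i,j)$ counts the lattice paths from $(0,0)$ to
$(i,j)$ with moves $(1,0)$, $(0,1)$, and $(1,1)$. For $k=1,\ldots,5$ the values
of $D(k,k)$ are $3$, $13$, $63$, $321$, $1683$.

\begin{theorem}\label{thm:main}
Let $Y$ be a Young diagram with $z\ge1$ steps, and let $k$ be the least
integer with $D(k,k)\ge 2z+1$. Then
\[
 k-1\le\cs(Y)\le k .
\]
If $D(k,k)=2z+1$, then $\cs(Y)=k$.
\end{theorem}

Our second theorem counts positive and negative rectangles separately. The
number of paths to $(i,j)$ with exactly $h$ diagonal moves is
\[
 D_h(i,j)=\frac{(i+j-h)!}{h!\,(i-h)!\,(j-h)!}
\]
for $0\le h\le\min(i,j)$, and $D_h(i,j)=0$ for all other integers $h$. Let
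$E_0(i,j)=1$, and for $h\ge1$ let $E_h(i,j)$ be the sum of $D_{h-1}(a,b)$ over
$0\le a<i$ and $0\le b<j$. Define
\[
 F(i,j;i',j')=\sum_{h\ge0}D_h(i,j)\,E_h(i',j').
\]
A signed cover $C$ is \emph{$(i,j;i',j')$-local} if $C^+$ is $(i,j)$-local and
$C^-$ is $(i',j')$-local.

\begin{theorem}\label{thm:four}
Let $i,j,i',j'\ge0$, let $F=F(i,j;i',j')$, and let $Y$ be a Young diagram with
$z$ steps.
\begin{enumerate}[label=(\roman*)]
\item If $z<F$, then $Y$ has an $(i,j;i',j')$-local signed partition into
  actual rectangles.
\item If $z\ge3F$, then $Y$ has no $(i,j;i',j')$-local signed cover.
\item If $\min(i',j')\le2$, then the conclusion of (ii) holds for all
  $z\ge F$.
\end{enumerate}
\end{theorem}

Since $F(i,j;0,0)=\binom{i+j}{i}$, Theorem~\ref{thm:old} is the case
$i'=j'=0$ of (i) and (iii).

\subsection{Proof of Theorem~\ref{thm:main}}

As in~\cite{Dam20}, it is enough to consider staircases.

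\begin{lemma}\label{lem:reduce}
Let $Y$ have $z$ steps and let $z'\ge z$. A signed cover of $Y_{z'}$ yields one
of $Y$, and a signed cover of $Y$ yields one of $Y_z$. In both cases all
locality bounds are preserved, signed partitions yield signed partitions, and
actual rectangles yield actual rectangles.
\end{lemma}

\begin{proof}
Deleting the first $z'-z$ rows and the last $z'-z$ columns of $Y_{z'}$ leaves
$Y_z$. From $Y_z$ we get $Y$ by replacing rows and columns with consecutive
copies of themselves. From $Y$ we get $Y_z$ by keeping one row and one column
of each length. Apply the same operations to the rectangles. Every remaining
row, column, and cell then meets the same rectangles as its original.
\end{proof}

As functions of $(i,j)$, the numbers $D_h$ and $E_h$ with $h\ge0$ have the
generating functions
\[
 \frac{(xy)^h}{(1-x-y)^{h+1}}
 \qquad\text{and}\qquad
 \frac{(xy)^h}{(1-x)(1-y)(1-x-y)^{h}} .
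\]
From $(1-x)(1-y)=(1-x-y)+xy$ we get
\begin{equation}\label{eq:DE}
 D_h(i,j)=E_h(i,j)+E_{h+1}(i,j)\qquad(h\ge0).
\end{equation}
In particular $\sum_h(-1)^hD_h(i,j)=1$, and so
\begin{equation}\label{eq:L}
 L(i,j):=\frac{D(i,j)-1}{2}=\sum_{h\ge0}D_{2h+1}(i,j).
\end{equation}

Our lower bounds rest on a lemma about pairs of sets. A pair $(A,B)$ has
\emph{type} $(a,b,h)$ if $|A|\le a$, $|B|\le b$, and $|A\cap B|=h$. It
\emph{beats} a pair $(\tilde A,\tilde B)$ if
$A\cap\tilde B\not\subseteq\tilde A\cap B$, or equivalently if
\begin{equation}\label{eq:beats}
 A\cap\tilde B\not\subseteq(A\cap B)\cap(\tilde A\cap\tilde B).
\end{equation}
The lemma is a form of the skew Bollob\'as theorem of Frankl~\cite{Fra82} and
Kalai~\cite{Ka84}. It combines the product version of Alon~\cite{Al85} with
the version for tuples~\cite{HF23,Yu24}, applied to the triples
$(A\setminus B,A\cap B,B\setminus A)$. We include a proof by resultants, a tool
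used for set pairs by Blokhuis~\cite{Bl90}.

\begin{lemma}\label{lem:pairs}
Let $P_1,\ldots,P_n$ be pairs of type $(a,b,h)$ and let $Q_1,\ldots,Q_n$ be pairs
of type $(a',b',h')$. Suppose that for all $p<q$ the pair $P_p$ beats $P_q$ or
the pair $Q_q$ beats $Q_p$. Then
\[
 n\le D_h(a,b)\,D_{h'}(a',b').
\]
In particular, if $P_p$ beats $P_q$ for all $p<q$, then $n\le D_h(a,b)$.
\end{lemma}

\begin{proof}
Write $P_p=(A_p,B_p)$. By adding new elements, each to a single set, we may
assume $|A_p|=a$ and $|B_p|=b$. Identify all elements with distinct real
numbers, and put $\res(X,Z)=\prod_{x\in X}\prod_{y\in Z}(x-y)$. This vanishes
exactly when $X\cap Z\ne\emptyset$.

Fix $X$ of size $\alpha$ and let $Z$ range over sets of size $\beta$. Then
$\res(X,Z)$ is a polynomial of degree at most $\alpha$ in the $\beta$ elementary
symmetric functions of $Z$. Hence any matrix with entries $\res(X_p,Z_q)$,
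where $|X_p|=\alpha$ and $|Z_q|=\beta$, has rank at most
$\binom{\alpha+\beta}{\alpha}$. Define
\[
 K(p,q)=\res(A_p\setminus B_p,\;B_q)\cdot\res(A_p\cap B_p,\;B_q\setminus A_q).
\]
Rank is submultiplicative under entrywise products, so $K$ has rank at most
$\binom{a-h+b}{b}\binom bh=D_h(a,b)$. Moreover, $K(p,q)\neq0$ exactly when every
element of $A_p\cap B_q$ lies in $B_p$ and in $A_q$, that is, when $P_p$ does not
beat $P_q$. In particular $K(p,p)\ne0$.

Define $K'$ in the same way from $Q_1,\ldots,Q_n$. The matrix with entries
$K(p,q)K'(q,p)$ vanishes for $p<q$ and has a nonzero diagonal. Thus its rank
is $n$, and this rank is at most $D_h(a,b)D_{h'}(a',b')$. For the last
statement take $Q_p=(\emptyset,\emptyset)$, which has type $(0,0,0)$.
\end{proof}

We now prove Theorem~\ref{thm:main} in a form with different bounds for rows
and columns.

\begin{theorem}\label{thm:two}
Let $i,j\ge0$ and let $Y$ be a Young diagram with $z$ steps.
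\begin{enumerate}[label=(\roman*)]
\item If $z\le L(i,j)$, then $Y$ has an $(i,j)$-local signed partition into
  actual rectangles.
\item If $z\ge L(i+1,j+1)$, then $Y$ has no $(i,j)$-local signed cover.
\end{enumerate}
\end{theorem}

\begin{proof}
We begin with (i). Let $z=z_1+z_2+z_3+1$ with $z_1,z_2,z_3\ge0$, and let
\[
 R=[z_1+z_3+1]\times[z_2+z_3+1].
\]
Then $Y_z\setminus R$ consists of a translate $Y'$ of $Y_{z_1}$ to the right of
$R$ and a translate $Y''$ of $Y_{z_2}$ below $R$. The set
$Y'''=R\setminus Y_z$ is a copy of $Y_{z_3}$ turned by $180^\circ$. In terms of
indicator functions,
\begin{equation}\label{eq:split}
 \mathbf 1_{Y_z}=\mathbf 1_R+\mathbf 1_{Y'}+\mathbf 1_{Y''}-\mathbf 1_{Y'''} .
\end{equation}
No two of $Y'$, $Y''$, $Y'''$ share a row or a column. The rectangle $R$ uses
no column of $Y'$ and no row of $Y''$.

By Lemma~\ref{lem:reduce} it suffices to treat $Y_z$ with $z=L(i,j)$. We use
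induction on $i+j$. If $i=0$ or $j=0$, then $z=0$. Otherwise the recursion
\begin{equation}\label{eq:Drec}
 D(i,j)=D(i-1,j)+D(i,j-1)+D(i-1,j-1)
\end{equation}
allows us to take $z_1=L(i-1,j)$, $z_2=L(i,j-1)$, and $z_3=L(i-1,j-1)$. Choose
signed partitions of $Y'$, $Y''$, and $Y'''$, each within its bounding square,
which are $(i-1,j)$-local, $(i,j-1)$-local, and $(i-1,j-1)$-local, respectively.
Reverse all signs in the third one and add $R$ as a positive rectangle.
By~\eqref{eq:split} this is an $(i,j)$-local signed partition of $Y_z$.

\medskip
For (ii), consider any signed cover of $Y_z$. For $s,t\in[z]$ let $A_s$ be the
set of rectangles using row $s$, and let $B_t$ be the set of rectangles using
column $z+1-t$. Put $A_{z+1}=B_0=\emptyset$. For $1\le s\le z+1$ and
$0\le t\le z$ we have
\begin{equation}\label{eq:mu}
 \mu(A_s\cap B_t)>0\ \text{ if } s\le t,
 \qquad
 \mu(A_s\cap B_t)=0\ \text{ if } s>t .
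\end{equation}
We form two lists, each ordered by $p$: the \emph{outer pairs} $(A_p,B_{p-1})$
for $p\in[z+1]$, and the \emph{inner pairs} $(A_p,B_p)$ for $p\in[z]$. A pair
$(A,B)$ has the \emph{positive part} $(A^+,B^+)$ and the \emph{negative part}
$(A^-,B^-)$.

If $(A,B)$ precedes $(\tilde A,\tilde B)$ in one of the lists,
then~\eqref{eq:mu} gives
\begin{equation}\label{eq:order}
 \mu(A\cap\tilde B)>0=\mu(\tilde A\cap B).
\end{equation}
So $A\cap\tilde B$ has a positive member outside $\tilde A\cap B$, or
$\tilde A\cap B$ has a negative member outside $A\cap\tilde B$. That is,
$(A^+,B^+)$ beats $(\tilde A^+,\tilde B^+)$, or $(\tilde A^-,\tilde B^-)$ beats
$(A^-,B^-)$. Lemma~\ref{lem:pairs} now gives the following.
\begin{itemize}
\item[$(*)$] Each list has at most $D_h(a,b)D_{h'}(a',b')$ pairs with positive
  part of type $(a,b,h)$ and negative part of type $(a',b',h')$.
\end{itemize}

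Suppose that the signed cover is $(i,j)$-local, and let $(A,B)$ be an outer
pair. By~\eqref{eq:mu}, the set $A\cap B$ has equally many positive and negative
members, say $h$ of each. With $a=|A^+|$ and $b=|B^+|$, the two parts have the
types $(a,b,h)$ and $(i-a,j-b,h)$. Therefore
\[
 z+1\le\sum_{h\ge0}\ \sum_{a=0}^{i}\sum_{b=0}^{j}D_h(a,b)\,D_h(i-a,j-b).
\]
For fixed $h$ the double sum equals $D_{2h+1}(i+1,j+1)$, as one sees by cutting
a path with $2h+1$ diagonal moves at the middle one. By~\eqref{eq:L} we get
$z+1\le L(i+1,j+1)$.
\end{proof}

In Theorem~\ref{thm:main} we have $L(k-1,k-1)<z\le L(k,k)$. The upper bound is
Theorem~\ref{thm:two}(i) with $i=j=k$. The lower bound is trivial for $k=1$ and
otherwise follows from (ii) with $i=j=k-2$. If $z=L(k,k)$, then (ii) applies
with $i=j=k-1$. This proves Theorem~\ref{thm:main}.

\subsection{Proof of Theorem~\ref{thm:four}}

We need one more property of the numbers $D_h$ and $E_h$. Note that for
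$h\ge0$ both are positive if $h\le\min(i,j)$ and zero otherwise.

\begin{lemma}\label{lem:concave}
For fixed $i$ and $j$, the sequences $(D_h(i,j))_{h\ge0}$ and
$(E_h(i,j))_{h\ge0}$ are log-concave.
\end{lemma}

\begin{proof}
We omit the arguments $(i,j)$ and may assume $m=\min(i,j)\ge2$. For
$0\le h\le m$ let $t_h=E_{h+1}/E_h$ and
\[
 \rho_h=\frac{D_{h+1}}{D_h}=\frac{j-h}{h+1}\cdot\frac{i-h}{i+j-h}.
\]
The sequence $\rho_h$ decreases, which proves the first claim. Writing
$\sigma_h=1/\rho_h$ and $\sigma_{-1}=0$, we have
\[
 \rho_h=\frac{ij}{(h+1)(i+j-h)}+\frac1{h+1}-1,
 \qquad
 \sigma_h=\frac{j(i+1)}{(i-h)(j-h)}+\frac1{j-h}-1 .
\]
Hence $\rho_h$ is convex for $0\le h\le m$, and $\sigma_h$ is convex for
$-1\le h<m$. By~\eqref{eq:DE},
\[
 \rho_h=\frac{t_h+t_ht_{h+1}}{1+t_h}\qquad(0\le h<m),
\]
so $\rho_h$ is a mean of $t_h$ and $t_{h+1}$ with positive weights. Call $h$
\emph{bad} if $t_h<t_{h+1}$; then $t_h<\rho_h<t_{h+1}$. We must show that no
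index is bad. Since $t_0=\binom{i+j}{i}-1\ge\rho_0$ and $t_m=\rho_m=0$, a bad
index satisfies $1\le h\le m-2$.

Suppose that some bad $h$ has $\rho_h\le1$, and take the largest one. No larger
index is bad, so $t_{h+2}\ge\rho_{h+2}$. Thus
\[
 \rho_{h+1}=\frac{t_{h+1}}{1+t_{h+1}}\,(1+t_{h+2})
 >\frac{\rho_h+\rho_h\rho_{h+2}}{1+\rho_h}
 \ge\frac{\rho_h+\rho_{h+2}}2,
\]
contradicting convexity. Suppose next that some bad $h$ has $\rho_h>1$, and take
the smallest one. No smaller index is bad, so $1/t_{h-1}\ge\sigma_{h-2}$; this
also holds for $h=1$. Thus
\[
 \sigma_{h-1}=\frac{1+1/t_{h-1}}{1+t_h}
 >\frac{\rho_h\sigma_h+\sigma_{h-2}}{1+\rho_h}
 \ge\frac{\sigma_h+\sigma_{h-2}}2,
\]
which again contradicts convexity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:four}]
By Lemma~\ref{lem:reduce} we only consider staircases. We write $D_h,E_h$ for
the values at $(i,j)$ and $D'_h,E'_h$ for the values at $(i',j')$.

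For (i), let $f=F-1$. Using~\eqref{eq:DE} twice, we get
\begin{equation}\label{eq:f}
 f(i,j;i',j')=\sum_{h\ge0}(E_h+E_{h+1})E'_h-1=\sum_{h\ge0}E_{h+1}D'_h .
\end{equation}
If $i=0$ or $j=0$, then $f=0$. Otherwise we insert
$D_h(i,j)=D_h(i-1,j)+D_h(i,j-1)+D_{h-1}(i-1,j-1)$ into the definition of $F$
and apply~\eqref{eq:f} to the third sum. This gives
\[
 f(i,j;i',j')=f(i-1,j;i',j')+f(i,j-1;i',j')+f(i',j';i-1,j-1)+1 .
\]
Use~\eqref{eq:split} with these three terms as $z_1,z_2,z_3$, and induction on
$i+j+i'+j'$. After its signs are reversed, the signed partition of $Y'''$ is
$(i-1,j-1;i',j')$-local. Adding the positive rectangle $R$ therefore gives an
$(i,j;i',j')$-local signed partition of $Y_f$.

\medskip
Now take an $(i,j;i',j')$-local signed cover of $Y_z$, with outer and inner
pairs as before. For (ii), define
\[
 N_d=\sum_{h\ge0}D_{h+d}E'_h\qquad(d\in\mathbb Z),
\]
so that $N_0=F$. By~\eqref{eq:DE} and $(*)$, the number of pairs $(A,B)$ with
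$\mu(A\cap B)=d$ in either list is at most
\[
 \sum_{h\ge0}D_{h+d}D'_h=N_d+N_{d-1}-D_{d-1}.
\]
The $z+1$ outer pairs have $d=0$ and the $z$ inner pairs have $d\ge1$. As
$D_0\ge1$, we obtain the two bounds
\[
 z<N_0+N_{-1}
 \qquad\text{and}\qquad
 z<N_0+2\sum_{d\ge1}N_d .
\]
If $N_{-1}\le2N_0$, the first bound gives $z<3F$. So let $N_{-1}>2N_0$.
Nonnegative log-concave sequences without internal zeros are closed under
convolution (see~\cite{St89}), so by Lemma~\ref{lem:concave} the sequence
$(N_d)$ is of this kind. Hence $N_{d+1}\le N_d/2$ for all $d\ge0$, and the
second bound gives $z<3F$.

\medskip
For (iii), let $n_h$ be the number of outer pairs $(A,B)$ with
$|A^+\cap B^+|=|A^-\cap B^-|=h$. Since $z+1=\sum_h n_h$, it suffices to show
$n_h\le D_hE'_h$ for all $h$.

Let $h\ge2$. As $\min(i',j')\le2$, we have $E'_{h+1}=0$ and so $D'_h=E'_h$. The
claim follows from $(*)$.

Let $h=0$. If $(A,B)$ precedes $(\tilde A,\tilde B)$, then
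$A^+\cap\tilde B^+\neq\emptyset$ by~\eqref{eq:order}. By~\eqref{eq:beats} each
positive part beats all later ones, and Lemma~\ref{lem:pairs} gives
$n_0\le D_0$.

Let $h=1$. Sort the $n_1$ pairs into classes according to the unique rectangle
in $A^+\cap B^+$. Fix a class, belonging to the rectangle $R$, and let
$(U_1,V_1),(U_2,V_2),\ldots$ be the negative parts of its pairs, in order. For
$p\le q$, the first set of the $q$th pair and the second set of the $p$th pair
both contain $R$, and their intersection has $\mu=0$ by~\eqref{eq:mu}. Hence
\begin{equation}\label{eq:UV}
 U_q\cap V_p\ne\emptyset\qquad(p\le q).
\end{equation}
Cut the class greedily into consecutive blocks, starting a new block at $q$
whenever $U_p\cap V_q=\emptyset$ for some $p$ in the current block. Suppose that
there are $n$ blocks, and let $q_u$ be the first index of block $u$. For $u<n$
choose $p_u$ in block $u$ with $U_{p_u}\cap V_{q_{u+1}}=\emptyset$, and let
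$p_n=q_n$. The $n+1$ pairs
\[
 (V_{q_1},\emptyset),\ (V_{q_2},U_{p_1}),\ \ldots,\
 (V_{q_n},U_{p_{n-1}}),\ (\emptyset,U_{p_n})
\]
have type $(j',i',0)$. Since $q_u\le p_v$ for $u\le v$, each of them beats all
later ones by~\eqref{eq:UV}. Lemma~\ref{lem:pairs} gives
$n+1\le D'_0=1+E'_1$.

Colour each of the $n_1$ pairs by the number of its block within its class.
This uses at most $E'_1$ colours. Let $(A,B)$ precede a pair
$(\tilde A,\tilde B)$ of the same colour. If their classes differ, then
$A^+\cap B^+$ and $\tilde A^+\cap\tilde B^+$ are disjoint, whereas
$A^+\cap\tilde B^+\ne\emptyset$. If they lie in the same class, then they lie in
the same block, so $A^-\cap\tilde B^-\ne\emptyset$, and~\eqref{eq:order} forces
$|A^+\cap\tilde B^+|\ge2>|A^+\cap B^+|$. In both cases $(A^+,B^+)$ beats
$(\tilde A^+,\tilde B^+)$ by~\eqref{eq:beats}. By Lemma~\ref{lem:pairs} each
colour occurs at most $D_1$ times, so $n_1\le D_1E'_1$.
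\end{proof}

\subsection{More about local signed covering numbers}

Let $\lambda=3+2\sqrt2$. It is classical that $D(k,k)=\Theta(\lambda^k/\sqrt k)$,
see~\cite{BS05}. For a Young diagram $Y$ with $z\ge2$ steps we conclude the
following.
\begin{itemize}
\item We have
  \[
   \cs(Y)=\log_\lambda z+\tfrac12\log_\lambda\log_2 z+O(1).
  \]
  The leading term is about $0.393\log_2z$. For ordinary covers,
  Theorem~\ref{thm:old} gives $\frac12\log_2z+\frac14\log_2\log_2z+O(1)$.
\item There is a $(k,k;1,1)$-local signed cover if and only if
  $z<(1+\frac k2)\binom{2k}{k}$. The least such $k$ is
  $\frac12\log_2z-\frac14\log_2\log_2z+O(1)$. Thus one negative rectangle per
  row and column reverses the sign of the second term.
\item For signed partitions, the factor $3$ in Theorem~\ref{thm:four}(ii) can
  be lowered to $2$. Indeed, all inner pairs then have $d=1$, so
  $z<N_0+\min(N_{-1},N_1)\le2N_0$ by log-concavity.
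\end{itemize}

\section{Boolean combinations of rectangles}
\label{sec:boolean}

A family $C$ of rectangles \emph{describes} $Y$ if there is a function
$\varphi\colon2^C\to\{0,1\}$ with $\varphi(\emptyset)=0$ such that a cell
belongs to $Y$ exactly when $\varphi$ takes the value $1$ on the set of
rectangles containing it. Equivalently, $Y$ can be built from members of $C$ by
unions, intersections, and differences, where a rectangle may be used any
number of times. Signed covers and odd covers are examples. The operations of
Lemma~\ref{lem:reduce} apply to such families as well.

\begin{theorem}\label{thm:boolean}
Let $Y$ be a Young diagram with $z$ steps.
\begin{enumerate}[label=(\roman*)]
\item If an $(i,j)$-local family of rectangles describes $Y$, then
  $(2z+1)x^iy^j\le1$ for all $x,y>0$ with $x+y+xy=1$. In particular, if
  $i=j=k$, then $2z+1\le\lambda^k$.
\item Some $(i,j)$-local family of actual rectangles describes $Y$ if and only
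  if $2z+1\le D(i,j)$.
\end{enumerate}
\end{theorem}

By (i), no way of combining rectangles improves on $\cs(Y)$ by more than
$\frac12\log_\lambda\log_2z+O(1)$. The proof of (i) uses the random labelling
method of Hansel~\cite{Ha64} and Tuza~\cite{Tu87}. The proof of (ii) extends
the induction of~\cite{Dam20} from two parts to three.

\begin{proof}
A \emph{ladder} of length $n$ is a sequence $X_0,\ldots,X_n$ of finite sets
together with a $\{0,1\}$-valued function $\varphi$ on sets, as follows. The
indices are alternately called rows and columns, starting with either kind,
and for each row $s$ and column $t$ we have $\varphi(X_s\cap X_t)=1$ if and
only if $s<t$. The ladder is \emph{$(i,j)$-local} if $|X_s|\le i$ for all rows
and $|X_t|\le j$ for all columns. With $A_s$ and $B_t$ defined as in the proof
of Theorem~\ref{thm:two}, an $(i,j)$-local family describing $Y_z$ gives the
$(i,j)$-local ladder
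\[
 B_0,\ A_1,\ B_1,\ \ldots,\ A_z,\ B_z,\ A_{z+1}
\]
of length $2z+1$.

For (i), consider the $2z+1$ pairs of consecutive sets, each written as $(A,B)$
with the row set first. If $(A,B)$ precedes $(\tilde A,\tilde B)$, then
$\varphi(A\cap\tilde B)=1$ and $\varphi(\tilde A\cap B)=0$, so
$A\cap\tilde B\ne\tilde A\cap B$.

Label the rectangles independently with $1$, $2$, or $3$, with probabilities
$x$, $xy$, and $y$. Say that $(A,B)$ \emph{fits} if all members of
$A\setminus B$ get label $1$, all members of $A\cap B$ get label $2$, and all
members of $B\setminus A$ get label $3$. This has probability
$x^{|A|}y^{|B|}\ge x^iy^j$. Suppose that two pairs $(A,B)$ and
$(\tilde A,\tilde B)$ both fit. Every member of $A\cap\tilde B$ or of
$\tilde A\cap B$ then has label $2$, and so it lies in all four sets. This gives
$A\cap\tilde B=\tilde A\cap B$, a contradiction. Hence the $2z+1$ events are
disjoint, and $(2z+1)x^iy^j\le1$. For $x=y=\sqrt2-1$ we have $xy=1/\lambda$.

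\medskip
In (ii), sufficiency is Theorem~\ref{thm:two}(i). Call a ladder
\emph{contiguous} if every element occurs in an interval of the rows and in an
interval of the columns, where intervals may be empty. Actual rectangles give
contiguous ladders. We show by induction on $i+j$ that an $(i,j)$-local
contiguous ladder has length at most $D(i,j)$.

If $i=0$ or $j=0$, all intersections of a row set with a column set are empty.
A ladder of length at least $2$ has $X_0\cap X_1\neq X_1\cap X_2$, so the
length is at most $1=D(i,j)$.

Let $i,j\ge1$, and suppose that there is such a ladder of length $n=D(i,j)+1$.
We may assume $\varphi(\emptyset)=0$, since otherwise we reverse the sequence
and replace $\varphi$ by $1-\varphi$. Put $u=D(i-1,j)$ and $v=u+D(i-1,j-1)$.
By~\eqref{eq:Drec}, the index sets
\[
 I_1=\{0,\ldots,u+1\},\qquad I_2=\{u,\ldots,v+1\},\qquad I_3=\{v,\ldots,n\}
\]
carry ladders of lengths $D(i-1,j)+1$, $D(i-1,j-1)+1$, and $D(i,j-1)+1$.

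From the ladder on $I_1$ delete all elements that occur in none of its columns.
The result is a contiguous ladder, which by induction is not $(i-1,j)$-local.
So some row $s\in I_1$ has lost nothing, that is, every element of $X_s$ occurs
in a column of $I_1$. In the same way there is a column $t\in I_3$ such that
every element of $X_t$ occurs in a row of $I_3$.

We have $s\le u+1\le v\le t$ and $s\ne t$. Hence $\varphi(X_s\cap X_t)=1$, and
there is an element $R\in X_s\cap X_t$. It occurs in a row and a column of
$I_1$, and also in a row and a column of $I_3$. The last row and column of $I_1$
are the first ones of $I_2$, and the first row and column of $I_3$ are the last
ones of $I_2$. By contiguity, $R$ lies in every set of the ladder on $I_2$.
Delete $R$ from these sets and replace $\varphi$ by
$X\mapsto\varphi(X\cup\{R\})$. This gives an $(i-1,j-1)$-local contiguous ladder
of length $D(i-1,j-1)+1$, contradicting the induction hypothesis.
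\end{proof}

By Theorem~\ref{thm:boolean}(ii), the upper bound in Theorem~\ref{thm:main} is
exact for every diagram when only actual rectangles are allowed. For arbitrary
rectangles we have not been able to remove the additive $1$ in
Theorem~\ref{thm:main}, the factor $3$ in Theorem~\ref{thm:four}(ii), or the
factor of order $\sqrt k$ between $D(k,k)$ and $\lambda^k$.

\begin{problem}
Does every Young diagram with an $(i,j)$-local signed cover have at most
$(D(i,j)-1)/2$ steps? Does this hold even for every diagram described by an
$(i,j)$-local family of rectangles?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Al85}
Noga Alon.
\newblock An extremal problem for sets with applications to graph theory.
\newblock {\em J. Combin. Theory Ser. A}, 40:82--89, 1985.

\bibitem{AK26}
Pavel Arkhipov and Nikita~P. Kalinin.
\newblock Improved error bounds for pure differentially private continual
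  counting via matrix factorization.
\newblock {\em arXiv preprint 2607.08963}, 2026.

\bibitem{BF92}
L\'aszl\'o Babai and P\'eter Frankl.
\newblock {\em Linear Algebra Methods in Combinatorics}.
\newblock University of Chicago, 1992.

\bibitem{BS05}
Cyril Banderier and Sylviane Schwer.
\newblock Why {D}elannoy numbers?
\newblock {\em J. Statist. Plann. Inference}, 135:40--54, 2005.

\bibitem{BH26}
Awnon Bhowmik and Mahmudul Hasan.
\newblock Costs of arbitrary real matrix factorizations for pure-{DP}
  continual counting.
\newblock {\em arXiv preprint 2607.28703}, 2026.

\bibitem{Bl90}
Aart Blokhuis.
\newblock Solution of an extremal problem for sets using resultants of
  polynomials.
\newblock {\em Combinatorica}, 10:393--396, 1990.

\bibitem{Dam20}
G\'abor Dam\'asdi, Stefan Felsner, Ant\'onio Gir\~ao, Bal\'azs Keszegh, David
  Lewis, D\'aniel~T. Nagy, and Torsten Ueckerdt.
\newblock On covering numbers, {Y}oung diagrams, and the local dimension of
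  posets.
\newblock {\em arXiv preprint 2001.06367}, 2020.

\bibitem{FH96}
Peter~C. Fishburn and Peter~L. Hammer.
\newblock Bipartite dimensions and bipartite degrees of graphs.
\newblock {\em Discrete Math.}, 160:127--148, 1996.

\bibitem{Fra82}
P\'eter Frankl.
\newblock An extremal problem for two families of sets.
\newblock {\em European J. Combin.}, 3:125--127, 1982.

\bibitem{Fre82}
Michael~L. Fredman.
\newblock The complexity of maintaining an array and computing its partial
  sums.
\newblock {\em J. ACM}, 29(1):250--260, 1982.

\bibitem{Ha64}
Georges Hansel.
\newblock Nombre minimal de contacts de fermeture n\'ecessaires pour
  r\'ealiser une fonction bool\'eenne sym\'etrique de $n$ variables.
\newblock {\em C. R. Acad. Sci. Paris}, 258, 1964.

\bibitem{HF23}
G\'abor Heged\"us and P\'eter Frankl.
\newblock Variations on the {B}ollob\'as set-pair theorem.
\newblock {\em arXiv preprint 2307.14704}, 2023.

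\bibitem{JMO12}
Ramin Javadi, Zeinab Maleki, and Behnaz Omoomi.
\newblock Local clique covering of graphs.
\newblock {\em arXiv preprint 1210.6965}, 2012.

\bibitem{Ka84}
Gil Kalai.
\newblock Intersection patterns of convex sets.
\newblock {\em Israel J. Math.}, 48:161--174, 1984.

\bibitem{Kim18}
Jinha Kim, Ryan~R. Martin, Tom\'a\v{s} Masa\v{r}\'{\i}k, Warren Shull,
  Heather~C. Smith, Andrew Uzzell, and Zhiyu Wang.
\newblock On difference graphs and the local dimension of posets.
\newblock {\em arXiv preprint 1803.08641}, 2018.

\bibitem{KU16}
Kolja Knauer and Torsten Ueckerdt.
\newblock Three ways to cover a graph.
\newblock {\em Discrete Math.}, 339(2):745--758, 2016.

\bibitem{LMW26}
Honghao Lin, Vahab Mirrokni, and David~P. Woodruff.
\newblock A near-optimal lower bound for prefix-matrix factorizations.
\newblock {\em arXiv preprint 2608.08238}, 2026.

\bibitem{St89}
Richard~P. Stanley.
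\newblock Log-concave and unimodal sequences in algebra, combinatorics, and
  geometry.
\newblock {\em Ann. New York Acad. Sci.}, 576:500--535, 1989.

\bibitem{Tu87}
Zsolt Tuza.
\newblock Inequalities for two set systems with prescribed intersections.
\newblock {\em Graphs Combin.}, 3:75--80, 1987.

\bibitem{Yu24}
Erfei Yue.
\newblock On {B}ollob\'as-type theorems of $d$-tuples.
\newblock {\em arXiv preprint 2411.17192}, 2024.

\end{thebibliography}

\end{document}
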